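\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\n}[1]{\Vert #1\Vert}

\begin{document}

\title[Subspaces and greedy bases of Garling spaces]{On subspaces, operators, and greedy bases of Garling sequence spaces}
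\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the structure theorem and the uniqueness theorem of Albiac, Ansorena, and Wallis for the Garling spaces $g(\ww,p)$. In a subspace of $g(\ww,p)$, either every normalized weakly null sequence has an $\ell_p$-subsequence, or there are almost isometric copies of all the spaces $g(\vv,p)$ whose weight $\vv$ decays slowly enough. For $\ww=(n^{-\alpha})_{n=1}^\infty$, $0<\alpha\le1$, we determine exactly which Garling spaces embed into $g(\ww,p)$. An operator on $g(\ww,p)$ either factors the identity or factors through the $\ell_p$-sum of the finite sections of the space. Finally, $g(\ww,p)$ has a unique greedy basis up to equivalence and permutation, and so does each of its subspaces with a subsymmetric basis, with the possible exception of $\ell_p$.
\end{abstract}

\maketitle

\section{Introduction, notation, and terminology}

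\noindent Let $\WW$ be the set of nonincreasing sequences $\ww=(w_n)_{n=1}^\infty\in c_0\setminus\ell_1$ with $w_1=1$. For a nonincreasing sequence $\omega=(\omega_n)_{n=1}^\infty$ of nonnegative numbers and a scalar sequence $f$, set
\[
\n{f}_\omega=\sup\Big\{\sum_{n=1}^\infty |f(\phi(n))|\,\omega_n \colon \phi\colon\NN\to\NN\text{ strictly increasing}\Big\}.
\]
Given $\ww\in\WW$ and $1\le p<\infty$, the \textbf{Garling sequence space} $g(\ww,p)$ consists of the sequences $f$ for which $\n{f}_g:=\n{\,|f|^p}_\ww^{1/p}$ is finite. Taking the supremum over all injections $\phi$ gives instead the Lorentz space $d(\ww,p)$. The case $w_n=n^{-1/2}$, $p=1$ is Garling's example \cite{Ga} of a subsymmetric basis that is not symmetric.

Albiac, Ansorena, and Wallis \cite[Theorems 3.1 and 4.1]{AAW} proved that every infinite-dimensional subspace of $g(\ww,p)$ contains almost isometric complemented copies of $\ell_p$, that $g(\ww,p)$ is complementably homogeneous and does not embed into $\ell_p$, and that no subspace of it has two nonequivalent subsymmetric bases. It was shown afterwards that $g(\ww,p)$ never has a symmetric basis \cite{AALW}, that it contains $(\bigoplus_n\ell_\infty^n)_p$ \cite{AADK20}, and that it has only one symmetric basic sequence but a continuum of subsymmetric ones \cite{AADK21}. See \cite{CDKM} for general criteria that produce such a continuum.

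We carry this theory further in three directions.

In Section~\ref{sec3} we find new almost isometric copies inside $g(\ww,p)$. A subspace containing a normalized weakly null sequence with no $\ell_p$-subsequence contains almost isometrically \emph{every} $g(\vv,p)$ with $\vv$ decaying slowly enough. Thus the continuum of subsymmetric sequences in \cite{AADK21} can be taken to consist of Garling bases, and can be found in the span of any subsymmetric sequence other than that of $\ell_p$. We also identify the maximal ideal of $\LL(g(\ww,p))$ as the set of operators that factor through one explicit space.

In Section~\ref{sec4} we upgrade uniqueness of subsymmetric basis to uniqueness of greedy basis, a much larger class of bases. The first spaces other than $c_0$, $\ell_1$, and $\ell_2$ with a unique greedy basis were Orlicz and Marcinkiewicz spaces \cite{AADK16}. Our argument covers all Garling spaces and all the spaces $d(\ww,p)$.

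In Section~\ref{sec5} we solve the embedding problem when the target has a power weight. For $w_n=n^{-\alpha}$, $0<\alpha<1$, the space $g(\vv,q)$ embeds into $g(\ww,p)$ if and only if $q=p$ and either $\vv\approx\ww$ or the sequence $(W(2^s)/V(2^s))_s$ is almost convergent to zero. Here and below $W(n)=\sum_{j\le n}w_j$ and $V(n)=\sum_{j\le n}v_j$. In particular, Garling's original space contains $g((n^{-\alpha'})_n,1)$ for every $0<\alpha'<1/2$. By contrast, the corresponding Lorentz space has just two symmetric basic sequences \cite{ACL}. We do not obtain such a criterion for arbitrary targets, nor do we decide whether $g(\ww,p)$ is primary.

Several ingredients come from earlier work. That blocks of decreasing length add up as in $\ell_\infty$ is the idea behind \cite{AALW,AADK20}, and the block sequences of Proposition~\ref{embed} are akin to the sequences generated by a seed in \cite{AADK21}. The condition $T\gb_n\to0$ in Theorem~\ref{main} has its Lorentz counterpart in \cite[Theorem 5.5]{KPSTT}, the Lorentz analogue of our space $Z_{\ww,p}$ appears in \cite{Wa}, and the blocking technique is due to Johnson and Zippin \cite{JZ}. Comparing unconditional bases through large matrix entries and random signs is a classical method (see, e.g., \cite{CK}).

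Subspaces are closed, and scalars are real or complex. We write $\lesssim$ and $\approx$ for inequalities up to a constant. A sequence is a \textbf{block sequence} if its terms are finitely supported and successive, and it is \textbf{uniformly null} if their coefficients tend to zero uniformly. An \textbf{$\ell_p$-subsequence} is a subsequence equivalent to the unit vector basis of $\ell_p$. A basis is \textbf{subsymmetric} if it is unconditional and equivalent to its subsequences. By \cite{KT}, it is \textbf{greedy} if and only if it is unconditional and democratic, the latter meaning that the norm of a sum of $m$ distinct basis vectors depends, up to a constant, only on $m$. We say that $X$ embeds \textbf{almost isometrically} into $Y$ if $Y$ contains $(1+\epsilon)$-isomorphic copies of $X$ for all $\epsilon>0$. The unit vectors of $g(\ww,p)$ are denoted by $(\gb_n)_{n=1}^\infty$, and $\one_m$ is the sum of the first $m$ unit vectors. For $A,B\subseteq\NN$, $A<B$ means that $i<j$ for all $i\in A$ and $j\in B$. For $a,u\in c_{00}$, $a\otimes u$ is the concatenation of $a_1u,a_2u,\dots$.

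\section{Preliminaries}

\noindent We will use the following results, numbered as in the arXiv version of \cite{AAW}.

\begin{theorem}[{\cite[Proposition 2.4, Corollary 2.15, and \S3]{AAW}}]\label{known}
Let $\ww\in\WW$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] $(\gb_n)$ is a weakly null $1$-subsymmetric basis of $g(\ww,p)$. It is shrinking if $p>1$.
\item[(ii)] $\n{\sum_n\yy_n}_g^p\le\sum_n\n{\yy_n}_g^p$ for every finite block sequence $(\yy_n)$.
\item[(iii)] Every semi-normalized uniformly null block sequence has an $\ell_p$-subsequence.
\item[(iv)] Every infinite-dimensional subspace contains a copy of $\ell_p$.
\item[(v)] Every sequence equivalent to $(\gb_n)$ has a subsequence whose closed span is complemented.
\end{itemize}
\end{theorem}

Note that $\n{\one_m}_g^p=W(m)$ tends to infinity and is $o(m)$. So $(\gb_n)$ dominates no copy of the $\ell_p$-basis, and a vector in the unit ball has at most $M(\eta)$ coordinates of modulus greater than $\eta$, for some finite $M(\eta)$.

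Recall also that a subsymmetric basic sequence is either weakly null or equivalent to the $\ell_1$-basis \cite[Proposition 2.14]{AAW}. By (iv), a subsymmetric basic sequence in $g(\ww,p)$ that is not equivalent to the $\ell_p$-basis is therefore weakly null, and hence equivalent to a normalized block sequence.

The next notion describes the norms induced by block sequences.

\begin{definition}
A \textbf{gauge} is a map $\Phi$ from the intervals of $\NN$ (finite, infinite, or empty) into $[0,1]$ such that $\Phi(\emptyset)=0$, $\Phi(\NN)=1$, $\Phi$ is monotone under inclusion, $\Phi(I\cup J)\le\Phi(I)+\Phi(J)$ for adjacent $I$ and $J$, and $\lim_n\Phi([n,\infty))=0$. A \textbf{chain} in an interval $J$ is a sequence $(I_i)$ of possibly empty subintervals of $J$ with $I_i<I_k$ whenever $i<k$. For $f\in c_{00}$ put
\[
\n{f}_{\Phi,J}=\sup\Big\{\sum_i|f(i)|\,\Phi(I_i)\colon (I_i)\text{ is a chain in }J\Big\},\qquad \n{f}_\Phi=\n{f}_{\Phi,\NN}.
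\]
\end{definition}

The gauge $\Phi(I)=w_{\min I}$ gives $\n{f}_\Phi=\n{f}_\ww$, and for it we write $\n{f}_{\ww,J}$. For any gauge, $\n{\cdot}_{\Phi,J}$ is a lattice seminorm that is unchanged by inserting zeros, it is monotone and subadditive in $J$, and $\n{f}_\infty\le\n{f}_\Phi$. Moreover,
\begin{equation}\label{ends}
\n{f}_{\Phi,[1,n]}\le n\n{f}_\infty,\qquad \n{f}_{\Phi,J}\le\Phi(J)\n{f}_1.
\end{equation}
If $f_1,\dots,f_r$ are successive, then
\begin{equation}\label{chain}
\Big\Vert\sum_{i=1}^r f_i\Big\Vert_{\Phi,J}=\sup\Big\{\sum_{i=1}^r\n{f_i}_{\Phi,I_i}\colon (I_i)\text{ is a chain in }J\Big\}.
\end{equation}
Indeed, one inequality follows by concatenating chains, and the other by taking the convex hull of the intervals assigned to the support of each $f_i$.

\begin{lemma}\label{limit}
Let $(\yy_n)$ be a normalized block sequence in $g(\ww,p)$ with no $\ell_p$-subsequence.
\begin{itemize}
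\item[(i)] If $\yy_n^\eta$ is the restriction of $\yy_n$ to its coordinates of modulus at most $\eta$, then $\lim_{\eta\to0}\sup_n\n{\yy_n^\eta}_g=0$.
\item[(ii)] After passing to a subsequence, there is a gauge $\Phi$ such that
\[
\Big|\,\Big\Vert\sum_i a_i\yy_{n+i}\Big\Vert_g^p-\n{\,|a|^p}_\Phi\Big|\le2^{-n}\n{\,|a|^p}_\Phi,\qquad a\in c_{00},\ n\in\NN.
\]
\item[(iii)] $\n{a}_\ww\lesssim\n{a}_\Phi$ for $a\in c_{00}$, and $\n{\one_m}_\Phi=o(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) fails, there are $n_1<n_2<\cdots$ and $\eta_k\to0$ such that $(\yy_{n_k}^{\eta_k})_k$ is semi-normalized. By Theorem~\ref{known}~(iii) we may assume that it is equivalent to the $\ell_p$-basis. Then $(\yy_{n_k})$ dominates the $\ell_p$-basis, and it is dominated by it by Theorem~\ref{known}~(ii). This is a contradiction.

Put $f_n=|\yy_n|^p$. By \eqref{ends},
\[
\n{f_n}_{\ww,(N,\infty)}\le M(\eta)w_{N+1}+\n{\yy_n^\eta}_g^p,
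\]
so the left side tends to zero as $N\to\infty$, uniformly in $n$. Pass to a subsequence along which $\Phi(I):=\lim_n\n{f_n}_{\ww,I}$ exists for each of the countably many intervals $I$. Then $\Phi$ is a gauge. Replacing $I$ by $I\cap[1,N]$ changes $\n{f_n}_{\ww,I}$ by at most $\n{f_n}_{\ww,(N,\infty)}$, so the convergence is uniform in $I$. We may thus assume that $|\n{f_n}_{\ww,I}-\Phi(I)|\le2^{-n}$ for all $n$ and $I$. Now (ii) follows from \eqref{chain}.

By (i), $c:=\lim_n\n{f_n}_\infty=\Phi(\{1\})$ is positive. Since $\Phi(\{j\})=cw_j$, we get $\n{a}_\Phi\ge c\n{a}_\ww$. Finally, the $k$th nonempty interval of a chain lies in $[k,\infty)$, whence $\n{\one_m}_\Phi\le\sum_{k\le m}\Phi([k,\infty))=o(m)$.
\end{proof}

\section{Subspaces and operators of Garling sequence spaces}\label{sec3}

\noindent Put $Z_{\ww,p}=(\bigoplus_{N=1}^\infty[\gb_n]_{n=1}^N)_p$. This section is devoted to the following two dichotomies.

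\begin{theorem}\label{main}
Let $\ww\in\WW$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] Each subspace $Y$ of $g(\ww,p)$ has exactly one of the following properties.
\begin{itemize}
\item[(a)] Every normalized weakly null sequence in $Y$ has an $\ell_p$-subsequence.
\item[(b)] There is $\vv^0\in\WW$ such that $g(\vv,p)$ embeds almost isometrically into $Y$ for every $\vv\in\WW$ with $\vv^0\lesssim\vv$.
\end{itemize}
\item[(ii)] Each $T\in\LL(g(\ww,p))$ has exactly one of the following properties.
\begin{itemize}
\item[(a)] $T$ factors through $Z_{\ww,p}$.
\item[(b)] The identity of $g(\ww,p)$ factors through $T$.
\end{itemize}
Here (a) holds if and only if $\lim_n\n{T\gb_n}_g=0$.
\end{itemize}
\end{theorem}

The copies of $g(\vv,p)$ will be built from vectors whose translates behave almost like the basis of $c_0$.

\begin{definition}
A weight $\vv\in\WW$ is \textbf{admissible} for a gauge $\Phi$ if for every $\epsilon>0$ there is a nonnegative $u\in c_{00}$ with $\n{u}_\Phi=1$, $\n{u}_\infty\le\epsilon$, and
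\[
\n{a\otimes u}_\Phi\le\n{a}_\infty+\epsilon\n{a}_\vv,\qquad a\in c_{00}.
\]
\end{definition}

\begin{proposition}\label{embed}
If $\vv$ is admissible for $\Phi$ and $\delta>0$, there is a nonnegative block sequence $(z_i)$ such that
\[
(1-4\delta)\n{a}_\vv\le\Big\Vert\sum_i a_iz_i\Big\Vert_\Phi\le(1+5\delta)\n{a}_\vv,\qquad a\in c_{00}.
\]
\end{proposition}

\begin{proof}
Let $\delta_k=2^{-k}\delta$. We choose recursively nonnegative vectors $u_k$ with $\n{u_k}_\Phi=1$ and integers $0=n_0<n_1<\cdots$ such that, for $a\in c_{00}$,
\begin{align}
\n{a\otimes u_k}_\Phi&\le\n{a}_\infty+\delta_k\n{a}_\vv,\label{e1}\\
\n{a\otimes u_k}_{\Phi,[1,n_{k-1}]}&\le\delta_k\n{a}_\vv,\label{e2}\\
\n{a\otimes u_k}_{\Phi,(n_k,\infty)}&\le3\delta_k\n{a}_\vv.\label{e3}
\end{align}
Admissibility and \eqref{ends} provide $u_k$ satisfying \eqref{e1} and \eqref{e2}. To choose $n_k$, let $\n{a}_\vv=1$ and write $a=a'+a''$, where $a'$ collects the entries of modulus greater than $\delta_k$. Their number is at most some $M$ independent of $a$. By \eqref{e1} and \eqref{ends}, the left side of \eqref{e3} is at most $2\delta_k+M\n{u_k}_1\Phi((n_k,\infty))$. So \eqref{e3} holds for $n_k$ large.

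Put $J_k=(n_{k-1},n_k]$. Taking $a=\one_1$ in \eqref{e2} and \eqref{e3} gives $\n{u_k}_{\Phi,J_k}\ge1-4\delta$. Let $(z_i)$ be a block sequence in which $z_i$ is the concatenation of
\[
v_iu_i,\ v_{i-1}u_{i-1},\ \dots,\ v_1u_1,
\]
in this order. Given an increasing $\phi$, assign $J_k$ to the copy of $u_k$ in $z_{\phi(k)}$. By \eqref{chain},
\[
\Big\Vert\sum_ia_iz_i\Big\Vert_\Phi\ge(1-4\delta)\sum_kv_k|a_{\phi(k)}|,
\]
which is the lower estimate.

For the upper estimate we must bound
\[
\sum_i\sum_{k\le i}|a_i|\,v_k\n{u_k}_{\Phi,I_{i,k}},
\]
where $(I_{i,k})$ is a chain for the order in which $(i,k)$ precedes $(i',l)$ if $i<i'$, or if $i=i'$ and $k>l$. Cut $I_{i,k}$ into its parts to the left of, inside, and to the right of $J_k$. By \eqref{e2} and \eqref{e3}, the outer parts contribute at most $\sum_k4\delta_k\n{a}_\vv=4\delta\n{a}_\vv$.

Let $E_k=\{i\colon I_{i,k}\cap J_k\ne\emptyset\}$. If $k<l$, $i\in E_k$, and $i'\in E_l$, then $(i,k)$ precedes $(i',l)$ because $J_k<J_l$. As $k<l$, this forces $i<i'$. So $E_k<E_l$ whenever $k<l$. By \eqref{e1} applied to the restriction of $a$ to $E_k$, the inner parts contribute at most
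\[
\sum_kv_k\Big(\max_{i\in E_k}|a_i|+\delta_k\n{a}_\vv\Big)\le(1+\delta)\n{a}_\vv,
\]
where the maximum over the empty set is zero.
\end{proof}

\begin{proposition}\label{exist}
Let $\Phi$ be a gauge with $\lim_m\n{\one_m}_\Phi=\infty$. There is $\vv^0\in\WW$ such that every $\vv\in\WW$ with $\vv^0\lesssim\vv$ is admissible for $\Phi$.
\end{proposition}

\begin{proof}
Fix $L\ge2$. Using \eqref{ends}, choose recursively vectors $x_1,\dots,x_L$ of the form $\one_m/\n{\one_m}_\Phi$ and integers $0=n_0<\dots<n_L$ with
\[
\n{x_t}_{\Phi,[1,n_{t-1}]}\le\frac1{2L},\qquad\n{x_t}_{\Phi,(n_t,\infty)}\le\frac1{2L}.
\]
Let $J_t=(n_{t-1},n_t]$, and let $h$ be the concatenation of $x_1,\dots,x_L$. By \eqref{chain}, $\n{h}_\Phi\ge L-1$. For an interval $I$, let $\nu(I)$ count the $t$ with $J_t\subseteq I$. At most $\nu(I)+2$ of the $J_t$ meet $I$, so
\[
\n{h}_{\Phi,I}\le\sum_t\n{x_t}_{\Phi,I}\le\nu(I)+3.
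\]
Put $u=h/\n{h}_\Phi$, so that $\n{u}_\infty\le1/(L-1)$, and
\[
\mu_k^L=\min\Big\{\frac3{L-1},\ \n{u}_1\Phi([k,\infty))\Big\}.
\]
Together with \eqref{ends}, the last estimate gives $\n{u}_{\Phi,I}\le\nu(I)/(L-1)+\mu_k^L$ whenever $I\subseteq[k,\infty)$. Along a chain the numbers $\nu(I_i)$ add up to at most $L$, and the $k$th nonempty interval lies in $[k,\infty)$. Hence
\begin{equation}\label{flat}
\n{a\otimes u}_\Phi\le\frac L{L-1}\n{a}_\infty+\n{a}_{\mu^L},\qquad a\in c_{00}.
\end{equation}

The sequence $(1/k+\sup_L\sqrt L\,\mu_k^L)_{k=1}^\infty$ is nonincreasing and not summable. It tends to zero, since $\sqrt L\,\mu_k^L\le3\sqrt L/(L-1)$ and $\lim_k\mu_k^L=0$ for each $L$. Let $\vv^0$ be its normalization. If $\vv^0\lesssim\vv$, then $\n{a}_{\mu^L}\le CL^{-1/2}\n{a}_\vv$ with $C$ independent of $L$. Since $\n{a}_\infty\le\n{a}_\vv$, \eqref{flat} shows that $\vv$ is admissible.
\end{proof}

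\begin{proposition}\label{factor}
If $T\in\LL(g(\ww,p))$ and $\lim_n\n{T\gb_n}_g=0$, then $T$ factors through $Z_{\ww,p}$.
\end{proposition}

\begin{proof}
Let $Q_m$ be the projection onto the first $m$ coordinates. Start with $n_0=m_0=m_{-1}=0$. For $k\ge1$, pick $\eta_k>0$ with $\eta_k^pn_{k-1}\le2^{-k}$. Then pick $n_k>n_{k-1}$ such that
\[
M(\eta_k)\sup_{n>n_k}\n{T\gb_n}_g\le2^{-k}
\]
and, if $p>1$, also $\n{Q_{m_{k-1}}T(I-Q_{n_k})}\le4^{-k}$. The latter is possible because the basis is shrinking. Finally pick $m_k>m_{k-1}$ with $\n{(I-Q_{m_k})TQ_{n_k}}\le4^{-k}$. Set $P_k=Q_{n_{k+1}}-Q_{n_k}$ for $k\ge0$.

Let $\n{f}_g\le1$ and $k\ge1$. Write $P_kf=f_k'+f_k''$, where $f_k'$ collects the entries of modulus greater than $\eta_k$. Then $\n{Tf_k'}_g\le2^{-k}$. Since $f_k''$ has at most $n_{k+1}-n_{k-1}$ nonzero entries, \eqref{ends} gives
\[
\n{f_k''}_g^p\le2^{-k}+\n{\,|P_kf|^p}_{\ww,(n_{k-1},n_{k+1}]}.
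\]
Applying \eqref{chain} to even and odd $k$ separately, we get $\sum_k\n{f_k''}_g^p\le3$. Thus $\sum_k\n{TP_kf}_g^p$ is bounded on the unit ball.

Let $R_k=Q_{m_{k+1}}-Q_{m_{k-1}}$ if $p>1$, and $R_k=Q_{m_{k+1}}$ if $p=1$. Then $\n{(I-R_k)TP_k}\le2\cdot4^{-k}$. Let $Z$ be the $\ell_p$-sum of the ranges of all the $R_k$ and all the $P_k$. These ranges are isometric to spaces $[\gb_n]_{n=1}^N$, so $Z$ is isomorphic to a complemented subspace of $Z_{\ww,p}$. Define
\begin{gather*}
Af=\big((R_kTP_kf)_k,(2^{-k}P_kf)_k\big),\\
B\big((h_k)_k,(h_k')_k\big)=\sum_kh_k+\sum_k2^k(I-R_k)Th_k'.
\end{gather*}
We have seen that $A\colon g(\ww,p)\to Z$ is bounded. So is $B$: for the first sum use the triangle inequality if $p=1$, and Theorem~\ref{known}~(ii) for even and odd $k$ if $p>1$. Clearly $BA=T$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
(i) The properties exclude each other, since the basis of $g(\vv,p)$ is weakly null and has no $\ell_p$-subsequence. Suppose that (a) fails. Then there are a sequence $(\xx_n)$ in $Y$ and a normalized block sequence $(\yy_n)$ with no $\ell_p$-subsequence such that $\n{\xx_n-\yy_n}_g\le2^{-n}$. Pass to the subsequence and take the gauge $\Phi$ of Lemma~\ref{limit}. By part (iii) of that lemma, Proposition~\ref{exist} applies and provides $\vv^0$.

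Let $\vv\in\WW$ with $\vv^0\lesssim\vv$, and let $(z_i)$ be given by Proposition~\ref{embed}. The vectors $\zz_i=\sum_jz_i(j)^{1/p}\xx_{n+j}$ lie in $Y$. Up to factors that tend to $1$ as $n\to\infty$ and $\delta\to0$, uniformly in $a$, the quantities
\[
\Big\Vert\sum_ia_i\zz_i\Big\Vert_g^p,\qquad\Big\Vert\sum_i|a_i|^pz_i\Big\Vert_\Phi,\qquad\n{\,|a|^p}_\vv
\]
coincide. This proves (b).

(ii) Every normalized weakly null sequence in $Z_{\ww,p}$ has an $\ell_p$-subsequence. So $g(\ww,p)$ does not embed into $Z_{\ww,p}$, and the properties exclude each other. By Proposition~\ref{factor}, it remains to prove (b) when $(T\gb_n)$ is not norm null. In that case some subsequence is equivalent to a normalized block sequence. It is dominated by $(\gb_n)$, so it has no $\ell_p$-subsequence. By Lemma~\ref{limit}, a further subsequence dominates $(\gb_n)$ and is therefore equivalent to it. By Theorem~\ref{known}~(v), we obtain $(n_k)$ and an operator $S$ with $ST\gb_{n_k}=\gb_k$ for all $k$. Composing with $\gb_k\mapsto\gb_{n_k}$ gives (b).
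\end{proof}

\begin{corollary}
Let $\ww\in\WW$ and $1\le p<\infty$.
\begin{itemize}
\item[(i)] If a subspace of $g(\ww,p)$ has a subsymmetric basis that is not equivalent to the $\ell_p$-basis, then a continuum of mutually nonisomorphic Garling spaces embed almost isometrically into it.
\item[(ii)] The operators that factor through $Z_{\ww,p}$ form the largest proper ideal of $\LL(g(\ww,p))$.
\item[(iii)] A complemented subspace of $g(\ww,p)$ either contains a complemented copy of $g(\ww,p)$ or is isomorphic to a complemented subspace of $Z_{\ww,p}$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use the weights $((v_n^0)^\theta)_n$, $0<\theta\le1$. Their partial sums are mutually nonequivalent, so the spaces are nonisomorphic by the uniqueness of subsymmetric basis. For (ii), the operators in question are closed under sums and under composition with arbitrary operators, and no other operator lies in a proper ideal. For (iii), apply Theorem~\ref{main}~(ii) to a projection.
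\end{proof}

\section{Uniqueness of greedy basis in $g(\ww,p)$}\label{sec4}

\noindent A subsymmetric basis is greedy, so the next result extends \cite[Theorem 4.1]{AAW} for every subspace other than $\ell_p$. That exception is necessary, as $\ell_p$ has nonequivalent greedy bases for $1<p\ne2$ \cite{DHK}. Permutations cannot be avoided either, because $(\gb_n)$ is not symmetric \cite{AALW}.

\begin{theorem}\label{greedy}
Let $\ww\in\WW$ and $1\le p<\infty$. Let $(\xx_i)$ be a subsymmetric basic sequence in $g(\ww,p)$ that is not equivalent to the $\ell_p$-basis, and put $X=[\xx_i]_{i=1}^\infty$.
\begin{itemize}
\item[(i)] A semi-normalized unconditional basic sequence spanning a complemented subspace of $X$ either has an $\ell_p$-subsequence or is equivalent to a permutation of $(\xx_i)$.
\item[(ii)] Every semi-normalized unconditional basis of $X$ has a subsequence equivalent to $(\xx_i)$.
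\item[(iii)] Every greedy basis of $X$ is equivalent to a permutation of $(\xx_i)$.
\end{itemize}
In particular, $g(\ww,p)$ has a unique greedy basis up to equivalence and permutation.
\end{theorem}

We may assume that $(\xx_i)$ is a normalized block sequence, hence $1$-unconditional. Besides subsymmetry, we shall use only two properties.
\begin{itemize}
\item[(H1)] Every semi-normalized uniformly null block sequence of $(\xx_i)$ has an $\ell_p$-subsequence.
\item[(H2)] $\n{\sum_{i\le m}\xx_i}$ tends to infinity and is $o(m^{1/p})$.
\end{itemize}
They follow from Theorem~\ref{known}~(iii) and Lemma~\ref{limit}, respectively. We also need the \emph{diagonal principle} \cite[Proposition 1.c.8]{LT}: the diagonal of a bounded operator between spaces with unconditional bases is bounded.

\begin{lemma}\label{peak}
Let $(\yy_n)$ be a semi-normalized unconditional basic sequence in $X$, and let $P=\sum_n\yy_n^*(\cdot)\yy_n$ be a bounded projection onto its closed span. Put $\kappa_n=\max_i|\xx_i^*(\yy_n)\,\yy_n^*(\xx_i)|$. If $\liminf_n\kappa_n=0$, then $(\yy_n)$ has an $\ell_p$-subsequence.
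\end{lemma}

\begin{proof}
Assume that $\kappa_n\to0$. By (H2), the number of coefficients of $\yy_n$ of modulus greater than $\eta$ is at most some $M'(\eta)$ independent of $n$. Choose $\eta_n\to0$ so slowly that $M'(\eta_n)\kappa_n\to0$. Since $\sum_i\xx_i^*(\yy_n)\yy_n^*(\xx_i)=1$, deleting from $\yy_n$ its coefficients of modulus greater than $\eta_n$ leaves a vector on which the value of $\yy_n^*$ tends to $1$.

Passing to a subsequence, we therefore find finite sets $A_1<A_2<\cdots$ such that the restrictions $\zz_n$ of $\yy_n$ to $A_n$ are uniformly null and satisfy $|\yy_n^*(\zz_n)|\ge1/2$. By (H1) we may assume that $(\zz_n)$ is equivalent to the $\ell_p$-basis. The diagonal principle, applied to $P$, shows that $(\zz_n)$ dominates $(\yy_n)$.

Conversely, for independent random signs $\varepsilon=(\varepsilon_n)$, let $D_\varepsilon$ multiply the coordinates in $A_n$ by $\varepsilon_n$ and annihilate those outside $\bigcup_nA_n$. Then
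\[
\sum_na_n\zz_n=\EE\,D_\varepsilon\Big(\sum_n\varepsilon_na_n\yy_n\Big),
\]
so $(\yy_n)$ dominates $(\zz_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{greedy}]
(i) Suppose that $(\yy_n)$ has no $\ell_p$-subsequence. By Lemma~\ref{peak} there are $\delta>0$ and indices $i(n)$ with
\[
|\xx_{i(n)}^*(\yy_n)\,\yy_n^*(\xx_{i(n)})|\ge\delta,\qquad n\in\NN.
\]
Both factors are bounded, so both are bounded away from zero. By unconditionality, $\sup_i\sum_n|\xx_i^*(\yy_n)\yy_n^*(\xx_i)|<\infty$. Hence $\NN$ splits into finitely many sets on which $n\mapsto i(n)$ is injective. On each of them $(\yy_n)$ is equivalent to $(\xx_{i(n)})$, by the diagonal principle applied to the inclusion and to the projection.

Up to permutation, then, $(\yy_n)$ is equivalent to the direct sum of a finite family and $r\ge1$ copies of $(\xx_i)$. The same is true of $(\xx_i)$, as one sees by splitting $\NN$ into an initial segment and $r$ arithmetic progressions.

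(ii) Let $(\yy_n)$ be a semi-normalized unconditional basis of $X$. We claim that $\rho_i:=\max_n|\yy_n^*(\xx_i)|$ does not tend to zero. Suppose it does. For independent random signs $\varepsilon$, let $M_\varepsilon$ be the operator $\yy_n\mapsto\varepsilon_n\yy_n$, and put
\[
A_{ij}(\varepsilon)=\xx_j^*(M_\varepsilon\xx_i)=\sum_n\varepsilon_n\yy_n^*(\xx_i)\xx_j^*(\yy_n),\qquad\sigma_{ij}=(\EE|A_{ij}|^2)^{1/2}.
\]
The constants below do not depend on the indices or the signs. First,
\[
\sigma_{ij}^2\lesssim\rho_i\sum_n|\yy_n^*(\xx_i)\xx_j^*(\yy_n)|\lesssim\rho_i.
\]
Next, for all $\varepsilon$ and $\varepsilon'$,
\[
\sum_j|A_{ij}(\varepsilon)A_{ji}(\varepsilon')|\le\n{M_\varepsilon\xx_i}\,\n{\xx_i^*\circ M_{\varepsilon'}}\lesssim1.
\]
Averaging over independent $\varepsilon$ and $\varepsilon'$ and using Khintchine's inequality gives $\sum_j\sigma_{ij}\sigma_{ji}\lesssim1$. Let $\kappa_i(\varepsilon)=\max_j|A_{ij}(\varepsilon)A_{ji}(\varepsilon)|$. By the Cauchy--Schwarz and Khintchine inequalities,
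\[
\EE\kappa_i^2\lesssim\sum_j\EE\big(|A_{ij}|^2|A_{ji}|\big)\lesssim\sum_j\sigma_{ij}^2\sigma_{ji}\lesssim\rho_i^{1/2}.
\]
By Fatou's lemma, $\liminf_i\kappa_i(\varepsilon)=0$ for some $\varepsilon$. Now $(M_\varepsilon\xx_i)$ is a basis of $X$ equivalent to $(\xx_i)$, with coordinate functionals $\xx_i^*\circ M_\varepsilon$. By Lemma~\ref{peak} it has an $\ell_p$-subsequence, contrary to (H2). This proves the claim.

Since $(\xx_i)$ is weakly null, the claim yields increasing sequences $(i_k)$ and $(n_k)$ with $\inf_k|\yy_{n_k}^*(\xx_{i_k})|>0$. By the diagonal principle, $(\xx_{i_k})$ dominates $(\yy_{n_k})$. By (H2), the latter has no $\ell_p$-subsequence. So by (i) it is equivalent to a permutation of $(\xx_i)$, and it has a subsequence equivalent to $(\xx_i)$.

(iii) By (ii), (H2), and democracy, a sum of $m$ distinct vectors of a greedy basis has norm $o(m^{1/p})$. So the basis has no $\ell_p$-subsequence, and (i) applies.
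\end{proof}

\begin{remark}
The basis of $d(\ww,p)$ satisfies (H1) by \cite[Lemma 1]{ACL}, and (H2) is clear. Hence $d(\ww,p)$ has a unique greedy basis up to equivalence for all $\ww\in\WW$ and $1\le p<\infty$.
\end{remark}

\section{Embeddings into Garling spaces with a power weight}\label{sec5}

\noindent When $Y=g(\ww,p)$ and $\ww$ is a power weight, the words ``slowly enough'' in our description of Theorem~\ref{main} can be made exact.

\begin{theorem}\label{power}
Let $\ww=(n^{-\alpha})_{n=1}^\infty$, $\vv\in\WW$, and $1\le p,q<\infty$.
\begin{itemize}
\item[(i)] If $0<\alpha<1$, then $g(\vv,q)$ is isomorphic to a subspace of $g(\ww,p)$ if and only if $q=p$ and either $\vv\approx\ww$ or
\begin{equation}\label{ac}
\lim_{L\to\infty}\ \sup_{k\ge0}\ \frac1L\sum_{s=k}^{k+L-1}\frac{2^{s(1-\alpha)}}{V(2^s)}=0.
\end{equation}
Under \eqref{ac}, $g(\vv,p)$ embeds almost isometrically.
\item[(ii)] If $\alpha=1$, then $g(\vv,q)$ is isomorphic to a subspace of $g(\ww,p)$ if and only if $q=p$ and $g(\vv,p)\subseteq g(\ww,p)$. In that case it embeds almost isometrically.
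\end{itemize}
\end{theorem}

For $0<\alpha<1$ we write $\beta=1-\alpha$ and $\gamma_s=2^{s\beta}/V(2^s)$, $s\ge0$. Note that $n^\beta\le W(n)\le n^\beta/\beta$.

\begin{lemma}\label{lacunary}
Let $a\in c_{00}$, let $F_1<\dots<F_r$ be finite sets, and let $x_k(j)$ be the $j$th largest of the numbers $|a_i|$, $i\in F_k$ (zero if $j>|F_k|$). If $0\le s_1<\dots<s_r$ and $\gamma_{s_k}\le\theta$ for all $k$, then
\[
\sum_k2^{s_k\beta}x_k(2^{s_k})\le C\theta\n{a}_\vv,
\]
where $C$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
Discard the null terms. Put $t_k=2^{s_k\beta}/\theta$ and $\kappa=1-2^{-\beta}$. Let $j_0=0$, and let $j_k$ be the least integer with $V(j_k)\ge t_k$. Then $j_k\le2^{s_k}$ and $V(j_k)<t_k+1$, so $V(j_k)-V(j_{k-1})\ge\kappa t_k-1$. Selecting the $j_k-j_{k-1}$ largest entries from each $F_k$ gives
\[
\n{a}_\vv\ge\sum_kx_k(2^{s_k})\big(V(j_k)-V(j_{k-1})\big).
\]
So the indices with $\kappa t_k\ge2$ contribute at most $2\kappa^{-1}\n{a}_\vv$ to $\sum_kt_kx_k(2^{s_k})$. The other $t_k$ add up to at most $2\kappa^{-2}$, and $x_k\le\n{a}_\vv$.
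\end{proof}

\begin{proposition}\label{suff}
If $0<\alpha<1$ and \eqref{ac} holds, then $\vv$ is admissible for the gauge $I\mapsto w_{\min I}$.
\end{proposition}

\begin{proof}
Given $L\in\NN$, let $H=\sum_{j\le2^L}1/j\ge L/2$ and $u=(j^{-\beta}/H)_{j=1}^{2^L}$. Then $\n{u}_\ww=1$ and $\n{u}_\infty\le2/L$. If we select $m_i\le2^L$ entries from the $i$th copy of $u$ and put $n_i=m_1+\dots+m_i$, we see that $\n{a\otimes u}_\ww$ is the supremum of the sums
\[
\frac1H\sum_i|a_i|\sum_{j=1}^{m_i}j^{-\beta}(n_{i-1}+j)^{-\alpha}.
\]
An inner term with $j>n_{i-1}$ is at most $1/j$, and $j\in(n_{i-1},n_i]$. So all these terms together contribute at most $\n{a}_\infty$. If $l=\min\{m_i,n_{i-1}\}\ge1$, the other inner terms add up to at most $\alpha^{-1}(l/n_{i-1})^\alpha\le2\alpha^{-1}(m_i/n_i)^\alpha$. It therefore suffices to prove that
\begin{equation}\label{goal}
S:=\sum_{i\colon m_i\ge1}|a_i|\lambda_i^\alpha=o(L)\n{a}_\vv,\qquad\text{where }\lambda_i=m_i/n_i,
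\end{equation}
uniformly in $a$ and $(m_i)$.

For $k\ge0$ let $F_k=\{i\colon m_i\ge1,\ 2^{kL}\le n_i<2^{(k+1)L}\}$. These sets are successive, $|F_k|<2^{(k+1)L}$, and $\lambda_i\le2^{(1-k)L}$ on $F_k$. The $\lambda_i$ with $n_i$ in a given dyadic interval add up to at most $2$, so $\sum_{i\in F_k}\lambda_i\le2L$.

Rank the elements of $F_k$ by decreasing $|a_i|$. Let $\mu_{k,s}$ be the sum of the $\lambda_i$ whose rank lies in $[2^s,2^{s+1})$, and put $c_{k,s}=2^{s\beta}x_k(2^s)$, with $x_k$ as in Lemma~\ref{lacunary}. By H\"older's inequality,
\[
S\le\sum_k\ \sum_{0\le s<(k+1)L}c_{k,s}\,\mu_{k,s}^\alpha.
\]
By \eqref{ac}, $\Gamma:=\sup_s\gamma_s$ is finite. If $s=(k-1)L-d$ with $d\ge1$, then $\mu_{k,s}\le2^{-d}$. Applying Lemma~\ref{lacunary} for each fixed $d$, we see that these terms contribute at most $C\Gamma\n{a}_\vv\sum_d2^{-d\alpha}$.

The remaining $s$ lie in $A_k=\{s\ge0\colon(k-1)L\le s<(k+1)L\}$. Fix $\theta>0$ and let $B=\{s\colon\gamma_s>\theta\}$. By \eqref{ac}, $\delta_L:=\sup_k|B\cap A_k|/(2L)$ tends to zero. H\"older's inequality gives $\sum_{s\in A}\mu_{k,s}^\alpha\le|A|^\beta(2L)^\alpha$ for $A\subseteq A_k$. Hence
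\[
\sum_{s\in A_k}c_{k,s}\,\mu_{k,s}^\alpha\le2L\Big(\delta_L^\beta\max_{s\in A_k}c_{k,s}+\max_{s\in A_k\setminus B}c_{k,s}\Big).
\]
Since $A_k<A_{k+2}$, Lemma~\ref{lacunary} applies to even and odd $k$ separately. So the sum over $k$ is at most $4LC(\delta_L^\beta\Gamma+\theta)\n{a}_\vv$. As $\theta$ is arbitrary, \eqref{goal} follows.
\end{proof}

\begin{proposition}\label{nec}
Let $0<\alpha<1$. If $g(\vv,p)$ embeds into $g(\ww,p)$ and \eqref{ac} fails, then $\vv\approx\ww$.
\end{proposition}

\begin{proof}
The basis of $g(\vv,p)$ is equivalent to a normalized block sequence $(\yy_n)$ in $g(\ww,p)$. With $f_n=|\yy_n|^p$, subsymmetry gives
\begin{equation}\label{eqv}
\Big\Vert\sum_ia_if_{n+i}\Big\Vert_\ww\approx\n{a}_\vv,\qquad a\in c_{00},\ n\in\NN.
\end{equation}
Lemma~\ref{limit} yields $W\lesssim V$, so $(\gamma_s)$ is bounded. As \eqref{ac} fails, there are $\theta,\delta>0$ and arbitrarily long intervals $J$ with $|B\cap J|\ge\delta|J|$, where $B=\{s\colon\gamma_s>\theta\}$. Passing to a subsequence, we assume that for each $t\ge0$ the $2^t$th largest entry of $f_n$ converges, say to $b_t$. Put $d_t=2^{t\beta}b_t$. We claim that $\sum_td_t<\infty$.

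Fix an integer $c\ge0$. Let $a$ be the concatenation, in decreasing order of $s$, of the blocks $2^{-s\beta}\one_{2^s}$ with $s\in B$ and $2s\le c$. Since $a$ is nondecreasing on its support, $\n{a}_\vv$ is attained by selecting a final segment of the support. The first two blocks that this segment meets contribute at most $1/\theta$ each. If the second one has index $s_1$, all later entries receive weights at most $V(2^{s_1})/2^{s_1}\le2^{-s_1\alpha}/\theta$. Hence
\[
\n{a}_\vv\le\frac2\theta+\frac1\theta\sum_{s<s_1}2^{(s-s_1)\alpha}\le\frac1\theta\Big(2+\frac1{2^\alpha-1}\Big).
\]

To bound the left side of \eqref{eqv} from below, select the $2^{c-2s}$ largest entries from each of the $2^s$ vectors $f_{n+i}$ attached to the block $s$. That block then supplies $2^{c-s}$ entries, and fewer than $2^{c-s+1}$ have been selected by its end. As $n\to\infty$, its contribution is at least
\[
2^{-s\beta}\,b_{c-2s}\,2^{c-s}\,2^{-(c-s+1)\alpha}=2^{-\alpha}d_{c-2s}.
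\]
So there is $C_1$ such that
\[
\sum_{s\in B,\ 2s\le c}d_{c-2s}\le C_1,\qquad c\ge0.
\]
Given $T$, take $J$ as above with $|J|\ge T$. Add these inequalities over the at most $3|J|$ integers $c=2s+t$ with $s\in J$ and $0\le t\le T$. The result is $\delta\sum_{t\le T}d_t\le3C_1$, which proves the claim.

Now fix $m$. By Lemma~\ref{limit}~(i) there is $T$ such that deleting the $2^{T+1}-1$ largest entries of any $f_n$ leaves a vector of norm at most $1/m$. The vectors $f_{n+1},\dots,f_{n+m}$ have at most $m2^t$ entries of rank in $[2^t,2^{t+1})$ between them. Taking $a=\one_m$ in \eqref{eqv} and letting $n\to\infty$, we obtain
\[
V(m)\lesssim1+\sum_{t\le T}b_tW(m2^t)\le1+\frac{m^\beta}\beta\sum_td_t.
\]
Thus $V(m)\approx m^\beta$. Finally, $(V(Km)-V(m))/(Km)\le v_m\le V(m)/m$ for every integer $K\ge2$. Taking $K$ large gives $v_m\approx m^{-\alpha}$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{power}]
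An embedding forces $q=p$, by Theorem~\ref{known}~(iv). It also forces $\n{a}_\ww\lesssim\n{a}_\vv$, by Lemma~\ref{limit}, and by the closed graph theorem this is equivalent to $g(\vv,p)\subseteq g(\ww,p)$. Conversely, if $\vv$ is admissible for the gauge $I\mapsto w_{\min I}$, then the $p$th roots of the vectors in Proposition~\ref{embed} span almost isometric copies of $g(\vv,p)$ in $g(\ww,p)$. So (i) follows from Propositions~\ref{suff} and \ref{nec}.

For (ii), let $\alpha=1$, assume that $\n{a}_\ww\lesssim\n{a}_\vv$, and put $u=\one_K/W(K)$. Select entries of $a\otimes\one_K$ and give them the weights $w_1,w_2,\dots$. The first $K$ of them contribute at most $W(K)\n{a}_\infty$. For fixed $1\le r\le K$, the entries receiving the weights $w_{r+lK}$, $l\ge1$, come from distinct successive coordinates of $a$, and $w_{r+lK}\le w_l/K$. So they contribute at most $\n{a}_\ww/K$. Hence
\[
\n{a\otimes u}_\ww\le\n{a}_\infty+\frac{\n{a}_\ww}{W(K)},
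\]
and $\vv$ is admissible.
\end{proof}

\begin{corollary}
Let $0<\alpha,\alpha'\le1$ and $1\le p<\infty$. Then $g((n^{-\alpha'})_n,p)$ embeds into $g((n^{-\alpha})_n,p)$ if and only if $\alpha'\le\alpha$, and in that case it embeds almost isometrically.
\end{corollary}

\begin{remark}
For $0<\alpha<1$, inclusion does not suffice for embedding. Let $(n_k)$ increase very rapidly, and put $v_n=w_{n_k}$ for $n_k\le n\le kn_k$ and $v_n=w_n$ otherwise. Then $\vv\ge\ww$ and $\vv\not\approx\ww$, while $V(2^s)\le2W(2^s)$ on arbitrarily long runs of consecutive $s$. So $g(\vv,p)$ is contained in $g(\ww,p)$ but is not isomorphic to any of its subspaces. In particular, one cannot always take $\vv^0=\ww$ in Theorem~\ref{main} for $Y=g(\ww,p)$.
\end{remark}

Two natural problems remain.

\begin{question}
Is there an explicit criterion, valid for all $\vv,\ww\in\WW$, for $g(\vv,p)$ to embed into $g(\ww,p)$?
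\end{question}

\begin{question}
Is $g(\ww,p)$ primary? By Theorem~\ref{main}~(ii), in any decomposition into two summands one of them contains a complemented copy of $g(\ww,p)$. We do not know whether that summand must be isomorphic to $g(\ww,p)$.
\end{question}

\end{document}
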